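# A short proof of the layered-entropy strong functional representation lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li proved that any $Y$ can be written as a function of $X$ and a variable $S$ independent of $X$, with conditional layered entropy $\Lambda(Y|S)<I(X;Y)+1.29$ bits. His proof is computer-assisted. We give a short, self-contained proof by hand, which also lowers the constant to $1.141$. We replace the Poisson process in the usual construction by exactly one candidate in each unit interval of time. After a suitable thinning, the selected index is an exponential random variable rounded up, and one integration by parts gives the bound.

## 1. The theorem and its background

Random variables take values in standard Borel spaces, $\log$ has base 2, and $0\log 0=0$. We write $I=I(X;Y)$ and assume $I<\infty$, since otherwise there is nothing to bound. Put

$$
\beta_k=k\log k-(k-1)\log(k-1)=\int_{k-1}^{k}\log(et)\,dt, \tag{1}
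$$

so that $0=\beta_1<\beta_2<\cdots$. The *discrete layered entropy* of a probability mass function $p$ is

$$
\Lambda(p)=\sum_{k\ge1}p^{\downarrow}(k)\,\beta_k,
$$

where $p^\downarrow$ lists the masses in decreasing order. If $Y$ is conditionally discrete given $S$, put $\Lambda(Y|S)=\mathbb E\,\Lambda(P_{Y|S})$.

Let $H(Y\backslash S)$ be the least entropy of a discrete variable $V$ such that $Y$ is a function of $(V,S)$. Clearly $H(Y|S)\le H(Y\backslash S)$. The infima of $\Lambda(Y|S)$, $H(Y|S)$ and $H(Y\backslash S)$ over all $S$ independent of $X$ are denoted by $\Lambda_{\rm n}^*$, $H_{\rm c}^*$ and $H_{\rm u}^*$. They describe the cost of simulating the channel $P_{Y|X}$ with a non-prefix code, a prefix code depending on $S$, and a fixed prefix code, respectively [1].

Let $\gamma=-\int_0^\infty e^{-t}\ln t\,dt=0.5772\ldots$ be Euler's constant.

**Theorem 1.** *Let $c=(1-\gamma+1/e)\log e<1.141$. For every pair $(X,Y)$ there are a random variable $S$ independent of $X$ and a random positive integer $K$, such that $K$ is a function of $(X,S)$, $Y$ is a function of $(K,S)$, and*

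$$
\Lambda(Y|S)\le I+c. \tag{2}
$$

*Moreover, for every $\eta>0$,*

$$
H(Y|S)\le H(Y\backslash S)\le H(K)<I+c+\eta+\log\Big(1+\frac{I+c}{e\eta}\Big). \tag{3}
$$

*In particular, (2) bounds $\Lambda_{\rm n}^*$, and (3) bounds $H_{\rm c}^*\le H_{\rm u}^*$.*

The main theorem of Li [1, Theorem 14] gives these bounds with $c$ replaced by

$$
c_0=\Lambda(\mathrm{Geom}(1/2))=\sum_{k\ge1}2^{-k}\beta_k=1.2885\ldots.
$$

Both bounds increase with the constant, and

$$
c_0\ge\tfrac14\beta_2+\tfrac14\beta_3=\tfrac34\log3>1.18>c.
$$

So Theorem 1 implies Li's theorem in full. For example, $\eta=2/e$ gives

$$
H(K)<I+\log(I+3.15)+0.88,
$$

which implies the bound $I+\log(I+3.4)+1$ in the abstract of [1].

### Previous proofs

Bounds of the form $I+O(\log(I+2))$ go back to Harsha, Jain, McAllester and Radhakrishnan [2]. Li and El Gamal [3] obtained $I+\log(I+1)+4$ using the Poisson functional representation; see also Maddison [4].

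To my knowledge, the only previous proof of Li's full theorem is the one in [1]. It imports the conditional geometric law of the Poisson index from Li and Anantharam [5]. It then reduces the theorem to the inequality

$$
g(t)\le g(1)+(t-1)g'(1),\qquad g(t)=\Lambda\Big(\mathrm{Geom}\Big(\frac t{t+1}\Big)\Big)+\log t.
$$

This is checked on four ranges of $t$. Three of them use computer algebra, involving continued fractions, sums of up to 70 terms and Sturm's theorem. A short argument in [1] gives only the weaker constant $\log 3\approx1.585$.

Later work has sharpened the bound on $H(Y|S)$. Hill, Alajaji, Linder and Flamich [6, 7] determine $H_{\rm c}^*$ to within $\log e$ in terms of functional information. Li [8] uses the Poisson representation, the Mecke equation and a maximum-entropy argument to prove

$$
H_{\rm c}^*\le I+\log I+(1-\gamma)\log e-\log\log e+o(1)\qquad(I\to\infty), \tag{4}
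$$

and shows that the constant term is optimal. With interval arithmetic, he also obtains $H_{\rm c}^*<I+\log(I+2)+1$. For $H(Y|S)$, these bounds are better than ours in Theorem 1. However, they give neither (2), which has no logarithmic term, nor the bound on the larger quantity $H(Y\backslash S)$.

### What is new

The new ingredient is the sampler of Lemma 2, whose index is exactly a rounded exponential variable. It replaces the Poisson process and the result imported from [5]. It also leaves enough slack for the elementary Lemma 3 to replace all the computer verification, with a better constant. Sections 2–4 contain the whole proof and rely on no cited result.

Three ideas are borrowed:

- Selecting the least value of time divided by likelihood ratio comes from [3, 4].
- The exponential thinning adapts a device that Lee and Singla [9, Theorem A.2] use for contention resolution.
- The use of the mean reciprocal likelihood ratio, and the passage to Shannon entropy through Gibbs' inequality, follow [1].

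**Units.** Inequalities (2) and (3) are invariant under a change of base, provided $\eta$ is rescaled too. From now on we use nats. Thus $\beta_k=\int_{k-1}^k(1+\ln t)\,dt$ and $c=1-\gamma+1/e$.

## 2. One candidate per unit of time

Let $Q$ be a probability measure. Let $S=(Y_i,T_i,U_i)_{i\ge1}$ consist of independent variables

$$
Y_i\sim Q,\qquad T_i\sim\mathrm{Unif}(i-1,i),\qquad U_i\sim\mathrm{Unif}(0,1).
$$

Given a probability density $r$ with respect to $Q$, define the scores and their distribution functions by

$$
Z_i=\frac{T_i}{r(Y_i)}\in(0,\infty],\qquad F_i(z)=\mathbb P(Z_i\le z)\quad(0\le z<\infty).
$$

Say that $i$ is *kept* if $Z_i<\infty$ and $U_i\le e^{-F_i(Z_i)}$. Say that $i$ *wins* if it is kept and no other kept index $j$ has $Z_j\le Z_i$.

**Lemma 2.** *Almost surely, exactly one index $K$ wins. The variable $Y_K$ has law $r\,dQ$. Given $Y_K=y$, the time $T_K$ is exponential with mean $r(y)$. Finally, $K=\lceil T_K\rceil$.*

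*Proof.* We have

$$
F_i(z)=\int\!\int_{i-1}^{i}\mathbf 1\{t\le z\,r(y)\}\,dt\,Q(dy).
$$

Hence $F_i$ is continuous, $F_i(0)=0$, and $\sum_iF_i(z)=\int zr\,dQ=z$. By continuity,

$$
\mathbb P(j\text{ is kept and }Z_j\le z)=\int_0^z e^{-F_j}\,dF_j=1-e^{-F_j(z)}.
$$

Condition on $(Y_i,T_i)=(y,t)$ with $r(y)>0$, and put $z=t/r(y)$. By independence, $i$ wins with probability

$$
e^{-F_i(z)}\prod_{j\ne i}e^{-F_j(z)}=e^{-z}=e^{-t/r(y)}.
$$

If $r(y)=0$, then $i$ cannot win, and we read $e^{-t/r(y)}$ as $0$.

At most one index wins, and the laws of the pairs $(Y_i,T_i)$ add up to $Q(dy)\,dt$ on $t>0$. Summing over $i$ gives, for every measurable set $A$,

$$
\mathbb P\big(\text{some }i\text{ wins and has }(Y_i,T_i)\in A\big)=\iint_A e^{-t/r(y)}\,dt\,Q(dy). \tag{5}
$$

The total mass of this measure is $\int r\,dQ=1$, so a winner exists almost surely. Then (5) is the claimed joint law of $(Y_K,T_K)$. Finally, $\lceil T_i\rceil=i$ for every $i$. ∎

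## 3. The cost of rounding

**Lemma 3.** *If $T$ is exponential with mean $\rho>0$, then*

$$
\mathbb E\,\beta_{\lceil T\rceil}\le\ln\rho+1-\gamma+\frac1{e\rho}.
$$

*Proof.* Let

$$
R(t)=\int_0^t\big(\beta_{\lceil s\rceil}-1-\ln s\big)\,ds.
$$

By (1), $R$ vanishes at the integers. On $[0,1]$ we have $R(t)=-t\ln t\in[0,1/e]$. Inside each later interval $[k,k+1]$ we have $R''(t)=-1/t\in[-1,0]$, so

$$
0\le R(t)\le\tfrac12(t-k)(k+1-t)\le\tfrac18.
$$

Thus $0\le R\le1/e$ everywhere. Integration by parts gives

$$
\mathbb E\big[\beta_{\lceil T\rceil}-1-\ln T\big]
=\int_0^\infty R'(t)\,\frac{e^{-t/\rho}}{\rho}\,dt
=\frac{\mathbb E\,R(T)}{\rho}\le\frac1{e\rho}.
$$

Since $\mathbb E\ln T=\ln\rho-\gamma$, the lemma follows. ∎

## 4. Proof of Theorem 1

**Construction.** Since $I<\infty$, the law $P_{XY}$ has a density $r(x,y)$ with respect to $P_X\otimes P_Y$. After a change on a null set, $r(x,\cdot)$ is a probability density with respect to $P_Y$ for every $x$.

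Take $S$ as in Section 2, independent of $X$, with $Q=P_Y$. Let $K$ be the winner for the density $r(X,\cdot)$, and put $K=1$ on the null event that there is no winner. By Fubini's theorem each $F_i$ is jointly measurable in $(x,z)$, so $K$ is a measurable function of $(X,S)$. By Lemma 2, $(X,Y_K)$ has law $P_{XY}$. We may therefore take $Y=Y_K$, which is a function of $(K,S)$.

**Proof of (2).** Put $\rho=r(X,Y)$. Then

$$
\mathbb E\ln\rho=I,\qquad \mathbb E[1/\rho]=(P_X\otimes P_Y)(r>0)\le1.
$$

Given $(X,Y)$, the index $K$ is the ceiling of an exponential variable with mean $\rho$. Lemma 3 therefore gives

$$
\mathbb E\,\beta_K\le I+1-\gamma+\frac1e=I+c. \tag{6}
$$

Now condition on $S$, and let $p$ be the conditional law of $Y$. The set $\{Y_1,\dots,Y_k\}$ has at most $k$ points and has $p$-mass at least $\mathbb P(K\le k\mid S)$. Hence

$$
\sum_{i\le k}p^\downarrow(i)\ge\mathbb P(K\le k\mid S)\qquad\text{for every }k.
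$$

That is, $p^\downarrow$ is stochastically smaller than the conditional law of $K$. Since $\beta$ is increasing, $\Lambda(p)\le\mathbb E[\beta_K\mid S]$. Averaging over $S$ and using (6) proves (2).

**Proof of (3).** Since $Y$ is a function of $(K,S)$, we have $H(Y\backslash S)\le H(K)$. For $\lambda>1$, Jensen's inequality applied to (1) gives

$$
\sum_{k\ge2}e^{-\lambda\beta_k}\le\int_1^\infty(et)^{-\lambda}\,dt<\frac1{e(\lambda-1)}. \tag{7}
$$

Apply Gibbs' inequality with the distribution proportional to $e^{-\lambda\beta_k}$. By (6), (7) and $\beta_1=0$,

$$
H(K)\le\lambda\,\mathbb E\,\beta_K+\ln\sum_{k\ge1}e^{-\lambda\beta_k}
<\lambda(I+c)+\ln\Big(1+\frac1{e(\lambda-1)}\Big).
$$

The choice $\lambda=1+\eta/(I+c)$ gives (3). ∎

## 5. A by-product: the optimal constant for a fixed prefix code

This section is not needed for Theorem 1. It shows that the same construction extends Li's bound (4) from $H_{\rm c}^*$ to the larger quantity $H_{\rm u}^*$.

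**Proposition 4.** *For the index $K$ of Section 4, in nats,*

$$
H(K)\le I+\ln I+1-\gamma+o(1)\qquad(I\to\infty),
$$

*where the error term depends only on $I$.*

*Proof.* Fix $0<\varepsilon<1/2$ and put $w=2\ln(1/\varepsilon)>1$. We claim that, for $T$ exponential with mean $\rho$,

$$
\mathbb E\,\beta_{\lceil T\rceil}\le\ln\rho+1-\gamma+\frac\varepsilon\rho+w\,\mathbb P(T\le1). \tag{8}
$$

For $\rho\ge1$ this follows from Lemma 3, because $\mathbb P(T\le1)=1-e^{-1/\rho}\ge1/(e\rho)$.

For $\rho<1$, the left side is at most its value at $\rho=1$, which is less than $2-\gamma$ by Lemma 3. The right side is at least $2-\gamma$, because $\ln\rho+\varepsilon/\rho\ge1+\ln\varepsilon$ and $w\,\mathbb P(T\le1)\ge w/2=-\ln\varepsilon$. This proves (8).

Put $\beta'_k=\beta_k-w\mathbf 1\{k=1\}$. Averaging (8) as in Section 4 gives $\mathbb E\,\beta'_K\le I+1-\gamma+\varepsilon$. For $I\ge1$, apply Gibbs' inequality with weights $e^{-\lambda\beta'_k}$ and $\lambda=1+1/I\le2$. By (7),

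$$
H(K)\le\Big(1+\frac1I\Big)(I+1-\gamma+\varepsilon)+\ln\Big(e^{2w}+\frac Ie\Big)
=I+\ln I+1-\gamma+\varepsilon+O_\varepsilon(1/I).
$$

Since $\varepsilon$ is arbitrary, the proposition follows. ∎

Li [8, Theorem 10] shows that, for every large $I$, there is a pair $(X,Y)$ with mutual information $I$ nats such that

$$
H(Y|S)\ge I+\ln I+1-\gamma-O\big((\ln I)^2/I\big)
$$

whenever $S$ is independent of $X$ and $Y$ is a function of $(X,S)$. Since $H(K)\ge H(Y|S)$, no construction can improve the constant $1-\gamma$ in Proposition 4. We do not claim that the constant $c$ in Theorem 1 is optimal.
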